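\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[]{Vanishing R\'enyi Entropies on Groups of Exponential Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the asymptotic R\'enyi entropy of a non-degenerate random walk on a group decreases strictly with its order for as long as it is positive. For every $\alpha_*\in(0,1)$ we construct a symmetric random walk on a group of exponential growth whose entropy of order $\alpha$ vanishes exactly when $\alpha\ge\alpha_*$. This answers a question of Golubeva, Pan and Tamuz. The construction also yields a group of subexponential growth with a non-constant positive harmonic function.
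\end{abstract}

\maketitle

\section{Introduction}

Golubeva, Pan and Tamuz \cite{GPT} associate to a random walk on a group a curve of invariants that passes through the growth rate, the Avez entropy and the spectral radius. In this paper we determine where this curve can be flat.

Throughout, $\mu$ is a finitely supported probability measure on a group $G$, with convolution powers $\mu^{(n)}$. It is \emph{non-degenerate} if its support generates $G$ as a semigroup. Its \emph{asymptotic R\'enyi entropy} of order $\alpha$ is
\[
h_\alpha(\mu)=\lim_{n}\frac1n\cdot\frac{1}{1-\alpha}\log\sum_{g}\mu^{(n)}(g)^\alpha ,
\]
where for $\alpha\in\{0,1,\infty\}$ the R\'enyi entropy of $\mu^{(n)}$ is defined by continuity. Thus $h_0$ is the growth rate and $h_1$ is the Avez entropy. By \cite[Theorem 1]{GPT}, the map $\alpha\mapsto h_\alpha(\mu)$ is non-increasing on $[0,\infty]$ and continuous on $[0,1]$, and on $[0,1]$ it decreases strictly wherever it exceeds $h_1(\mu)$. This leaves room for flat pieces on both sides of $1$. Our first result says that a flat piece can only occur at height zero, and controls the \emph{threshold}
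\[
\alpha_c(\mu)=\inf\big(\{\alpha\in[0,1) : h_\alpha(\mu)=0\}\cup\{1\}\big).
\]

\begin{maintheorem}\label{thm:shape}
Let $\mu$ be finitely supported and non-degenerate.
\begin{enumerate}
\item The map $\alpha\mapsto h_\alpha(\mu)$ is strictly decreasing on the set of all $\alpha\in[0,\infty]$ at which it is positive.
\item If $\mu$ and $\mu'$ are symmetric and $\lambda\mu\le\mu'\le\mu/\lambda$ for some $\lambda\in(0,1]$, then $\lambda\alpha_c(\mu)\le\alpha_c(\mu')\le\alpha_c(\mu)/\lambda$.
\end{enumerate}
\end{maintheorem}

\subsection*{Vanishing below order one}
The threshold is $0$ exactly for groups of subexponential growth. It is $1$ when the Avez entropy is positive, and for symmetric walks on lamplighter groups over $\Z$ with finite lamps \cite[Theorem 2]{GPT}. Golubeva, Pan and Tamuz ask whether it is ever less than $1$ on a group of exponential growth. Gournay \cite[Remark 6.11]{Gournay} recently suggested that it is probably not. Our main result is that every intermediate value occurs.

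\begin{maintheorem}\label{thm:main}
For every $\alpha_*\in(0,1)$ there is a group of exponential growth, with a symmetric, non-degenerate, finitely supported probability measure $\mu$, such that $h_\alpha(\mu)>0$ for $\alpha<\alpha_*$ and $h_\alpha(\mu)=0$ for $\alpha\ge\alpha_*$.
\end{maintheorem}

Theorems~\ref{thm:shape} and~\ref{thm:main} together describe all the flat pieces that the curve of a non-degenerate walk can have in $[0,1]$: there is at most one, it has height zero and ends at $1$, and it can begin anywhere.

The idea is as follows. On the lamplighter group, moving at a small speed $\eta$ has probability about $\ee^{-\eta^2n/2}$ and produces entropy of order $\eta n$. This is why all the entropies of order less than $1$ are positive there. Our groups are also of lamplighter type, but new lamps can be reached at a positive rate only along words that are, at some scale, almost free of errors. We show that the cost of speed $\eta$ is then linear in $\eta$, with a constant as large as we please (Proposition~\ref{prop:key}). The proof goes through a Hardy inequality that is stable under renormalization.

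\subsection*{Positive harmonic functions}
For symmetric finitely supported walks, all positive harmonic functions are constant on groups of polynomial growth \cite{HSC}, and this is never so on groups of exponential growth \cite{AK,Poly}. The case of intermediate growth is left open in \cite{AK,Poly}. Removing the lamps from our groups gives the following, of which we know no earlier example.

\begin{maintheorem}\label{thm:harmonic}
There is a group of subexponential growth, with a symmetric, non-degenerate, finitely supported probability measure $\mu$, that admits a non-constant positive $\mu$-harmonic function.
\end{maintheorem}

Amir and Kozma \cite{AK} ask whether the Grigorchuk group has this property. We do not settle that question. We also do not know whether the condition $\alpha_c(\mu)<1$ is independent of the symmetric measure $\mu$.

\subsection*{Related work}
Without their lamps, our groups are relatives of those of Grigorchuk \cite{Gri}, and are fragmentations of the dihedral group in the sense of Nekrashevych \cite{Nek}. Bartholdi and Erschler \cite{BE} already observed that adding lamps to a Grigorchuk group can produce exponential growth. Our growth estimate counts traverses, as in \cite{Nek,BNZ}. The renormalization of a random walk through its sections goes back to Bartholdi and Vir\'ag \cite{BV} and Kaimanovich \cite{Kai}, who used it to control typical trajectories; here we need it for large deviations. We also use the exponential tilting method of Davies \cite{Dav}, and a corrector argument of the kind familiar from homogenization. For asymptotic entropies of order greater than $1$, see \cite{ALSW}.

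\section{Preliminaries}

\subsection{The Green function}
For $0<z<1$ let $\cG_z(g)=\sum_n z^n\mu^{(n)}(g)$. For $\alpha\in(0,1)$,
\begin{equation}\label{eq:green}
h_\alpha(\mu)=0\quad\Longleftrightarrow\quad\sum_g\cG_z(g)^\alpha<\infty\ \text{ for all }z<1,
\end{equation}
because $\sum_g\cG_z(g)^\alpha$ lies between the supremum and the sum over $n$ of the numbers $z^{\alpha n}\sum_g\mu^{(n)}(g)^\alpha$.

\subsection{The groups}
Let $d=1001$, and view $X=\{1,\dots,d\}$ as a path with edges $e_i=\{i,i+1\}$. There are $500$ even edges and $500$ odd ones. Let $V\le\Z_2^{500}$ be the group of vectors of even weight, and let $\one\in V$ be the vector of ones.

Fix $m\ge1$. Let $A$ and $B$ be two copies of $\Z_2\times V^m$, and let $\Gamma=A*B$. An element $s=(\ell;y_0,\dots,y_{m-1})$ of $A$ or $B$ is a \emph{letter}, of \emph{type} $A$ or $B$, and $\ell$ is its \emph{lamp bit}. It is \emph{clean} if all $y_i=\one$. We write $a\in A$ and $b\in B$ for the clean letters with $\ell=1$. Let
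\[
\sigma s=(\ell;y_1,\dots,y_{m-1},y_0),
\]
a letter of the same type. Let $\pi(s)\in\Alt(X)$ swap the ends of the edges selected by $y_0$, among the even edges if $s\in A$ and among the odd edges if $s\in B$. Then $\pi(s)$ fixes the \emph{tip} of $s$, which is $1$ for $s\in A$ and $d$ for $s\in B$.

Groups act on the right. Define a homomorphism
\[
\Gamma\to\Gamma\wr\Alt(X),\qquad\gamma\mapsto\big((\gamma_v)_{v\in X},\pi(\gamma)\big),\qquad(\gamma\gamma')_v=\gamma_v\gamma'_{v\pi(\gamma)},
\]
by giving a letter $s$ the \emph{section} $s_v=\sigma s$ at its tip, and trivial sections elsewhere. We picture one \emph{particle} starting at each $v\in X$. As a word is read the particles are permuted, and each letter is handed, after applying $\sigma$, to the particle at its tip. Iterating gives an action of $\Gamma$ on $X^j$ and sections $\gamma_v$ for $v\in X^j$. At every level $j$, each letter of a word is handed to exactly one section. Lamp bits have no effect on the action on $X^j$.

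Let $G$ be the quotient of $\Gamma$ by the elements that, for some $j$, act trivially on $X^j$ and have trivial sections there. Let $\bar G$ be the further quotient by the elements that act trivially on every $X^j$. In both groups sections are well defined, and an element is determined by its action on $X^j$ and its sections at level $j$. We write $|g|$ for word length with respect to $A\cup B$, and
\[
L_j(g)=\sum_{v\in X^j}|g_v| .
\]

\begin{lemma}\label{lem:rooted}
Every $q\in\Alt(X)$ equals $\pi(\gamma)$ for some $\gamma\in\Gamma$ whose sections are all trivial and whose length is bounded independently of $m$.
\end{lemma}
\begin{proof}
Let $2\le i\le d-3$. Choose a letter that swaps $e_i$ and one more edge, and a letter that swaps $e_{i+1}$ and one more edge. Take the two extra edges disjoint from each other and from $\{1,i,i+1,i+2,d\}$. Both permutations fix $1$ and $d$, and the two sections sit at different tips. So the commutator of the letters has trivial sections, and it is a $3$-cycle on $\{i,i+1,i+2\}$. Conjugating the cycle on $\{2,3,4\}$ by a $B$-letter that swaps $e_1$ and a distant edge gives a cycle on $\{1,3,4\}$, again with trivial sections. The other end is symmetric. These cycles generate $\Alt(X)$.
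\end{proof}

\begin{lemma}\label{lem:clean}
\begin{enumerate}
\item Consider a word in clean letters whose sequence of types, read in $\Z_2*\Z_2$, has reduced length $k$. Then there are $k$ positions, depending only on the types, such that the $2^k$ choices of lamp bits at these positions give distinct elements of $G$, whatever the other lamp bits are.
\item In $\bar G$ we have $|(ab)^k|=2k$ and $L_j\big((ab)^{kd^j}\big)=2kd^j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The permutation $\pi(ab)$ is a $d$-cycle. While $(ab)^d$ is read, each particle therefore receives one $a$ and one $b$, and the same holds for $(ba)^d$. By induction, $ab$ acts on $X^j$ as a single cycle, and every level $j$ section of $(ab)^{d^j}$ is $ab$ or $ba$.

(1) The types trace a path on the Cayley graph of $\Z_2*\Z_2$, which is a line. For each of the $k$ edges between its endpoints, choose a step that crosses this edge forwards. The prefixes preceding two chosen letters of the same type differ, in their action on $X^j$, by a power $(ab)^i$ with $0<|i|<k$. For large $j$ these two letters are thus handed to different sections. The sum of the lamp bits of a given type is a homomorphism $\Gamma\to\Z_2$, so the sections at level $j$ determine the chosen bits. Finally, words that are equal in $G$ have the same sections in $\Gamma$ for all large $j$.

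(2) The involutions $a$ and $b$ act transitively on $X^j$, and $a$ fixes $(1,\dots,1)$. So their Schreier graph is a path that begins at this vertex. By induction on $j$, every letter either fixes a given vertex or moves it as $a$ or $b$ does. For large $j$ the element $(ba)^k=(ab)^{-k}$ moves $(1,\dots,1)$ by distance $2k$. This gives the first equality, and the second follows.
\end{proof}

The next lemma is a Grigorchuk-type contraction argument. It matters that the growth rate does not depend on $m$.

\begin{lemma}\label{lem:growth}
The group $G$ has exponential growth rate $\log2$, and $\bar G$ has subexponential growth. In particular $\sum_{g\in G}\ee^{-L_j(g)}<\infty$ for every $j$.
\end{lemma}
\begin{proof}
The lower bound for $G$ is Lemma~\ref{lem:clean}(1). For the upper bounds, let $\gamma\in\Gamma$ be a reduced word of length $n$, and let $n_i$ be the total length in $\Gamma$ of its level $i$ sections. Then $n=n_0\ge n_1\ge\cdots$. In this proof constants may depend on $m$.

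Fix an edge $e$. Between receiving letters of different types a particle must cross $e$, and each letter that swaps $e$ causes two crossings. At most $(n+1)/2$ letters have the type of $e$. If $k_e$ of them fail to swap $e$, then $n_1\le d+n+1-2k_e$. Summing over $e$, at most $C(n-n_1+1)$ letters have $y_0\ne\one$. Likewise, at most $C(n_i-n_{i+1}+1)$ letters of the reduced level $i$ sections have $y_0\ne\one$. All but at most $2(n-n_m)$ of the letters $s$ of $\gamma$ are never merged with another letter down to level $m$, and these appear at level $i$ as $\sigma^is$. Hence $\gamma$ has at most $C(n-n_m+1)$ letters that are not clean.

It follows that for small $\eta>0$ and large $n$, the number of reduced words with $n_m\ge(1-\eta)n$ is at most $2^n\ee^{\delta(\eta)n}$, where $\delta(\eta)>0$ tends to $0$ with $\eta$. The factor $2^n$ accounts for the lamp bits, and can be dropped when counting elements of $\bar G$. Every other element $g$ of length $n$ has $L_m(g)\le(1-\eta)n$. If $\upsilon$ is the growth rate, there are at most $\ee^{(1-\eta)\upsilon n+o(n)}$ such elements. So $\upsilon\le\max\{\log2+\delta(\eta),(1-\eta)\upsilon\}$ for $G$, and $\upsilon\le\max\{\delta(\eta),(1-\eta)\upsilon\}$ for $\bar G$. Let $\eta\to0$.

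Finally, $\sum_g\ee^{-L_j(g)}\le(d^j)!\,\big(\sum_g\ee^{-|g|}\big)^{d^j}$, which is finite as $\log2<1$.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
(1) For $t>0$ and a finitely supported probability measure $\nu$, let $\rho_t(\nu)=\lim_n\|\nu^{(n)}\|_{1/t}^{1/n}$. Then $\log\rho_t(\nu)=(t-1)h_{1/t}(\nu)$, and this is convex in $t$ by H\"older's inequality.

Since $\mu$ is non-degenerate, we can write $\mu^{(k)}=p\delta_e+(1-p)\nu$ for some $k\ge1$, $p\in(0,1)$ and $\nu$. Expand $\mu^{(kn)}$ binomially. All terms are non-negative, so its norm agrees with the largest norm of a term, up to a factor polynomial in $n$. Therefore
\[
\rho_t(\mu)^k=p+(1-p)\rho_t(\nu).
\]
If $h_{1/t}(\mu)=h>0$ on an interval of values of $t$, then on this interval $\log\rho_t(\nu)=\log\frac{\ee^{kh(t-1)}-p}{1-p}$. This is strictly concave, a contradiction.

(2) Fix $z<1$ and $y\in G$. The functions $f_1(g)=\cG_z(g)$ and $f_2(g)=\cG_z(y^{-1}g)$ satisfy $\sum_s\mu(s)f_i(gs)\le f_i(g)/z$. Their ratio is bounded above and below, since $\cG_z(xg)\ge z^k\mu^{(k)}(x)\cG_z(g)$ for all $x$ and $k$. Put $u=\frac12\log(f_2/f_1)$, $\partial u(g,s)=u(gs)-u(g)$ and $f=\sqrt{f_1f_2}$. Then
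\[
\sum_s\mu(s)\cosh(\partial u(g,s))\frac{f(gs)}{f(g)}=\frac12\sum_{i=1,2}\sum_s\mu(s)\frac{f_i(gs)}{f_i(g)}\le\frac1z .
\]
Let $\cE_\mu(F)=\frac12\sum_{g,s}\mu(s)(F(gs)-F(g))^2$. By the Schur test, every non-negative $F\in\ell^2(G)$ satisfies
\[
\sum_{g,s}\mu(s)(\cosh\partial u-1)F(g)F(gs)\le\cE_\mu(F)+(1/z-1)\|F\|^2 .
\]
Now $\cosh(\lambda x)-1\le\lambda^2(\cosh x-1)$, $\mu'\le\mu/\lambda$ and $\lambda\cE_\mu\le\cE_{\mu'}$. So the same inequality holds with $\mu'$ and $\lambda u$ in place of $\mu$ and $u$. In other words, if $P'$ is the Markov operator of $\mu'$, then $M=\ee^{-\lambda u}P'\ee^{\lambda u}$ satisfies $\ip F{MF}\le\|F\|^2/z$. As $M$ has a non-negative kernel, this holds for all real $F$. Hence $\|(1-z'M)^{-1}\|\le(1-z'/z)^{-1}$ for $z'<z$.

The $(e,y)$ entry of $(1-z'M)^{-1}$ is $\cG'_{z'}(y)\ee^{\lambda(u(y)-u(e))}$, where $\cG'$ is the Green function of $\mu'$. By symmetry $u(y)-u(e)=\log(\cG_z(e)/\cG_z(y))$. Thus
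\[
\cG'_{z'}(y)\le(1-z'/z)^{-1}\cG_z(y)^\lambda\qquad\text{for all }y\in G.
\]
By \eqref{eq:green}, if $0<\alpha<\lambda$ and $h_\alpha(\mu)=0$, then $h_{\alpha/\lambda}(\mu')=0$. This gives the upper bound, and the lower bound follows by exchanging $\mu$ and $\mu'$.
\end{proof}

From now on $\mu$ is the law of a random letter, obtained by choosing a type with a fair coin and then a uniform letter of that type. We write $Z_n=s_1\cdots s_n$ for the $\mu$-random walk on $G$. Theorems~\ref{thm:main} and~\ref{thm:harmonic} both rest on the following estimate, which we prove in the next four subsections.

\begin{proposition}\label{prop:key}
For every $\theta>0$ there is an $m$ with the following property. For every $\eps>0$ there are $j$ and $C$ such that
\[
\mathbb E\big[\ee^{\theta L_j(Z_n)}\big]\le C\ee^{\eps n}\qquad\text{for all }n.
\]
\end{proposition}

\subsection{Renormalizing the Dirichlet form}
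In this subsection and the next two, $C$ denotes absolute constants. They may depend on $d=1001$, but not on $m$ or on any other parameter.

Let $\Omega$ be a finite $\Gamma$-set with the uniform probability measure. On real $\ell^2(\Omega)$, let $P_A$ and $P_B$ be the orthogonal projections that average over $A$ and over $B$, and put
\[
\Delta=2-P_A-P_B,\qquad\cE(F)=\ip F{\Delta F},\qquad\nabla=1-P_B,\qquad N=P_B-P_A .
\]
Direct computation gives
\begin{equation}\label{eq:ident}
N=\Delta-2\nabla,\qquad N^2=2\Delta-\Delta^2,\qquad P_BN=P_B\Delta,\qquad P_AN=-P_A\Delta .
\end{equation}

The set $\Omega^+=\Omega^X\times\Alt(X)$ is again a $\Gamma$-set. In the state $((\omega_v)_v,q)$, particle $v$ is at position $x_v=vq$. A letter $s$ replaces $\omega_v$ by $\omega_v\cdot\sigma s$ for the particle $v$ at its tip, and replaces $q$ by $q\pi(s)$. We always write $u$ for the particle at position $d$.

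A superscript $+$ marks objects on $\Omega^+$. A subscript $v$ marks a function of, or an operator on, the coordinate $\omega_v$. Let $S=\sum_v\Delta_v$. Functions on $\Omega^X$ are regarded as functions on $\Omega^+$ that do not depend on $q$, and $\bar F$ is the average of $F\in\ell^2(\Omega^+)$ over $q$. We have
\begin{equation}\label{eq:crude}
\|F-\bar F\|^2+\ip{\bar F}{S\bar F}\le C\cE^+(F).
\end{equation}
Indeed, Lemma~\ref{lem:rooted} bounds the first term. For the second, $\ip{\bar F}{S\bar F}=d\,\cE^+(\bar F)\le2d\,\cE^+(F)+4d\|F-\bar F\|^2$.

We need a version of \eqref{eq:crude} with the sharp constant. Call an operator $Y$ on $\ell^2(\Omega)$ \emph{tame} if $Y=\Delta^{1/2}Y'\Delta^{1/2}$ with $\|Y'\|\le C$. The operators $1-P_A$, $1-P_B$ and $s-1$ (for a letter $s$) are tame, and so are sums and products of boundedly many tame operators. The $\Delta_v$ commute, so for tame $Y,\tilde Y$ and $v\ne w$,
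\begin{equation}\label{eq:tame}
\|Y_v\tilde Y_wf\|\le C\|Sf\|,\qquad|\ip f{Y_v\tilde Y_wf}|\le C\|Sf\|^2 .
\end{equation}
This remains true with a further bounded factor acting on a third coordinate.

For $x\in X$ put
\[
c(x)=\frac{(-1)^{x+1}}d,\qquad\psi(x)=\frac{2x-1-d}{2d},\qquad K(x)=\psi(x)N-\tfrac12\Delta .
\]
Then $K(x)$ is tame, and $1+K(x)=(\frac12-\psi(x))P_A+(\frac12+\psi(x))P_B$ interpolates linearly between $P_A$ and $P_B$. For $f\in\ell^2(\Omega^X)$ define a function on $\Omega^+$ by
\[
If=f+\sum_vK_v(x_v)f .
\]
Since $\psi$ has mean zero, $\overline{If}=f-\frac12Sf$.

\begin{lemma}\label{lem:corrector}
For all $f\in\ell^2(\Omega^X)$,
\begin{gather}
\Big\|\nabla^+If+\tfrac12\sum_vc(x_v)N_vf\Big\|\le C\|Sf\|,\qquad\|\Delta^+If\|\le C\|Sf\|,\label{eq:grad}\\
\big|\cE^+(If)-d^{-2}\ip f{Sf}\big|\le C\|Sf\|^2.\label{eq:energy}
\end{gather}
\end{lemma}
\begin{proof}
We have $f+K_u(d)f=(P_B-\frac1{2d}N)_uf$. By \eqref{eq:ident}, $\nabla^+$ maps this to $-\frac1{2d}(N-P_B\Delta)_uf$. For $x\ne d$ and uniform $s\in B$, the odd edge containing $x$ is swapped with probability $\frac12$, so $\psi(x)-\mathbb E_s[\psi(x\pi(s))]=-\frac12c(x)$. Hence
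\[
\nabla^+If=-\tfrac12\sum_vc(x_v)N_vf+E_Bf,
\]
where
\[
E_B=\tfrac1{2d}(P_B\Delta)_u-\sum_{v\ne u}\mathbb E_s\big[K_v(x_v\pi(s))\,(\sigma s-1)_u\big].
\]
In the same way $(1-P_A^+)If=\frac12\sum_vc(x_v)N_vf+E_Af$, where $E_A$ is given by the same formula with $A$ in place of $B$ and the particle at $1$ in place of $u$. By \eqref{eq:tame}, $\|E_Af\|$ and $\|E_Bf\|$ are at most $C\|Sf\|$. The main terms cancel in $\Delta^+If$, and \eqref{eq:grad} follows.

For \eqref{eq:energy}, fix $q$ and expand $\|\nabla^+If\|^2+\|(1-P_A^+)If\|^2$. By \eqref{eq:ident}, the diagonal terms give
\[
\frac1{2d^2}\sum_v\|N_vf\|^2=d^{-2}\ip f{Sf}+O(\|Sf\|^2).
\]
The terms $\ip{N_uf}{(P_B\Delta)_uf}=\|(P_B\Delta)_uf\|^2$ and $\|E_Bf\|^2$, and their analogues for $A$, are $O(\|Sf\|^2)$. Every remaining term contains tame operators on two different coordinates (note that $P_B\Delta=\Delta-\nabla\Delta$ is tame), and is bounded by \eqref{eq:tame}.
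\end{proof}

\begin{lemma}\label{lem:decomp}
Let $t\ge1$. Every $F\in\ell^2(\Omega^+)$ can be written as $F=If+F'$ with $\|f\|\le\|F\|$ and
\begin{align}
\cE^+(F)&\ge d^{-2}\ip f{Sf}+(2d^{-2}t-C)\|Sf\|^2+\tfrac12\cE^+(F'),\label{eq:lower}\\
\|F'\|^2&\le C\cE^+(F')+t^2\|Sf\|^2.\label{eq:rest}
\end{align}
\end{lemma}
\begin{proof}
Define $f$ by $f+(t-\frac12)Sf=\bar F$. Then $\|f\|\le\|F\|$, and the average of $F'=F-If$ over $q$ is $f'=tSf$. Now \eqref{eq:crude} gives \eqref{eq:rest}. It also gives $\|F'-If'\|+\|Sf'\|\le C\cE^+(F')^{1/2}$. Polarizing \eqref{eq:energy},
\[
\big|\ip{If'}{\Delta^+If}-d^{-2}\ip{f'}{Sf}\big|\le C\|Sf'\|\,\|Sf\|.
\]
Together with \eqref{eq:grad}, this yields
\[
\ip{F'}{\Delta^+If}\ge d^{-2}t\|Sf\|^2-C\cE^+(F')^{1/2}\|Sf\|.
\]
Insert this and \eqref{eq:energy} into $\cE^+(F)=\cE^+(If)+2\ip{F'}{\Delta^+If}+\cE^+(F')$.
\end{proof}

\subsection{An additive functional}
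Let $\Omega_0=\{\pm1\}$, on which a letter acts as multiplication by $(-1)^\ell$, and let $\Omega_{j+1}=\Omega_j^+$. A state in $\Omega_j$ consists of some permutations and of one sign for each $v\in X^j$.

Fix $\Theta\ge1$ and $\tau\in(0,\frac12]$. We define a function $D$ on each $\Omega_j$, and write
\[
T=\max\{-\tau,\min\{D,\tau\}\},\qquad\chi=1_{\{|D|>\tau\}}.
\]
On $\Omega_0$ let $D(\omega)=\Theta\omega$. Given $D$ on $\Omega_j$, define it on $\Omega_{j+1}$ by
\begin{equation}\label{eq:D}
D^+=D_u-T_u+\xi,\qquad\text{where}\quad\xi=\sum_vc(x_v)T_v .
\end{equation}
Thus the part of $D$ below height $\tau$ is spread along the path, and the excess stays at the tip. For a trajectory $\omega(i)=\omega(0)s_1\cdots s_i$ in $\Omega_j$, let
\[
\Xi=\sum_{i\le n:\ s_i\text{ of type }B}\big(D(\omega(i-1))-D(\omega(i))\big).
\]

\begin{lemma}\label{lem:gauge}
\begin{enumerate}
\item On every $\Omega_j$ we have $|D|\le\Theta$ and $D(\omega b)=-D(\omega)$.
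\item The functional $\Xi$ of a trajectory in $\Omega_{j+1}$ differs by at most $C$ from the sum of the functionals of the $d$ trajectories that it induces in $\Omega_j$.
\item If $j\ge m\ge4\Theta/\tau$, then $P_B\chi\le2\ee^{-m/8}$ everywhere on $\Omega_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Both claims follow by induction. For the first, $|\xi|\le\tau$. For the second, $b$ changes the sign of $D_u$, and of $c(x_v)$ for all $v\ne u$.

(2) We have $D^+-D_u=\Phi_B-\Phi_A$, where
\[
\Phi_A=\sum_v\frac{2\lfloor x_v/2\rfloor}dT_v,\qquad\Phi_B=\sum_v\frac{2\lceil x_v/2\rceil-1}dT_v-T_u .
\]
The coefficients in $\Phi_A$ are constant on even edges and vanish at $1$, so $\Phi_A$ is $A$-invariant. Similarly $\Phi_B$ is $B$-invariant. The difference in question therefore telescopes to $\Phi_A(\omega(n))-\Phi_A(\omega(0))$.

(3) Fix $\omega^0\in\Omega_j$, and let $\omega^{i+1}$ be the coordinate of $\omega^i$ that belongs to the particle at $d$. Let $s\in B$ be uniform, and put $\delta_i=D(\omega^i\cdot\sigma^is)$. By \eqref{eq:D}, for $0\le i<m$,
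\[
\delta_i=\delta_{i+1}-(1-1/d)\max\{-\tau,\min\{\delta_{i+1},\tau\}\}+\zeta_i,
\]
where $\zeta_i$ is the contribution of the other $d-1$ particles. It is bounded by $\tau'=(1-1/d)\tau$, depends only on the coordinate $y_i$ of $s$, and changes sign when $\one$ is added to $y_i$. So $\zeta_0,\dots,\zeta_{m-1}$ are independent and centered.

If $\delta_{i+1}\le\tau$ then $\delta_i\le\tau$. Thus $\delta_0>\tau$ forces $\delta_0=\delta_m-m\tau'+\sum_i\zeta_i$, and hence $\sum_i\zeta_i\ge m\tau'-\Theta\ge m\tau'/2$. By Hoeffding's inequality this has probability at most $\ee^{-m/8}$. The event $\delta_0<-\tau$ is symmetric.
\end{proof}

To keep track of the excess, define the $B$-invariant function
\[
r=d^3\ee^{\Theta}\,P_B\big(\chi\, d^{12(|D|-\tau)/\tau}\big).
\]
By Lemma~\ref{lem:gauge} we can choose $m=m(\Theta,\tau)$ so that $r\le d^{-3}\tau^4/16$ on $\Omega_j$ for all $j\ge m$. This is the only condition on $m$. It implies that, for $j\ge m$,
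\begin{equation}\label{eq:r}
r^+\le d^{-3}r_u+d^{-3}\sum_vT_v^4\qquad\text{on }\Omega_{j+1}.
\end{equation}
Indeed, this is immediate if $|T_v|>\tau/2$ for some $v\ne u$. Otherwise $|\xi|\le3\tau/4$ on the whole $B$-orbit of the state. On this orbit $|D^+|>\tau$ then implies $|D^+|\le|D_u|-\tau/4$, and so $r^+\le d^{-3}r_u$.

\subsection{A Hardy inequality}
Let $W=T^2+r$, so that $W\le2\tau^2$ on $\Omega_j$ for $j\ge m$. We want to bound $W$ by the Dirichlet form. The induction closes only if we carry two further terms, so we set
\[
\cW(F)=\ip F{(W+\kappa T^4)F}+5\|W^{1/2}\nabla F\|^2 .
\]

\begin{proposition}\label{prop:hardy}
There are absolute constants $\tau$ and $\kappa$ such that for all $\Theta\ge1$, for $m=m(\Theta,\tau)$, and for all $j\ge m$ and $F\in\ell^2(\Omega_j)$,
\[
\cW(F)\le\cE(F)+\eps_j\|F\|^2,\qquad\eps_j=13\tau^2\,2^{m-j}.
\]
\end{proposition}
\begin{proof}
We will choose $t$, $\kappa$ and $\tau$ at the end, with $\kappa\tau^2\le1$. The case $j=m$ is then trivial. Suppose that the inequality holds on $\Omega=\Omega_j$, write $\eps=\eps_j$, and let $F\in\ell^2(\Omega^+)$. We will use several times that $\ip{P_BF}{kP_BF}\le\ip F{[P_Bk]F}$ for any function $k\ge0$, where $[P_Bk]$ is multiplication by the function $P_Bk$.

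\medskip\noindent\emph{Step 1: removing the excess.}
If $\chi_u=0$ then $T^+=\xi$. Hence
\[
(T^+)^2+\kappa(T^+)^4\le\xi^2+\kappa\xi^4+2\tau^2\chi_u,\qquad(T^+)^2\le\frac1d\sum_vT_v^2+T_u^2 .
\]
Split $F=P_B^+F+\nabla^+F$. Since $4\tau^2P_B\chi\le d^{-3}r$ and $\tau^2\chi\le T^2$,
\[
\ip F{2\tau^2\chi_uF}\le\ip F{d^{-3}r_uF}+4\|T_u\nabla^+F\|^2 .
\]
Using also \eqref{eq:r}, we obtain
\begin{equation}\label{eq:step1}
\cW^+(F)\le\ip F{UF}+\|\tilde U^{1/2}\nabla^+F\|^2,
\end{equation}
where
\begin{align*}
U&=\xi^2+\kappa\xi^4+\sum_v\big(2d^{-3}r_v+d^{-3}T_v^4\big),&
\tilde U&=\frac6d\sum_vW_v+9W_u .
\end{align*}

\medskip\noindent\emph{Step 2: notation and mixed terms.}
Write $F=If+F'$ as in Lemma~\ref{lem:decomp}, and put
\begin{gather*}
Q_2=\sum_v\ip f{T_v^2f},\qquad Q_4=\sum_v\ip f{T_v^4f},\qquad Q_r=\sum_v\ip f{r_vf},\\
Q_\nabla=\sum_v\|W_v^{1/2}\nabla_vf\|^2,\qquad Q_0=\|Sf\|^2+\eps^2\|f\|^2 .
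\end{gather*}
The induction hypothesis, applied in each coordinate, gives
\begin{equation}\label{eq:hyp}
Q_2+Q_r+\kappa Q_4+5Q_\nabla\le\ip f{Sf}+d\eps\|f\|^2 .
\end{equation}
It also gives $W\le\Delta+\eps$ as operators. So for tame $Y$ and $w\ne v$,
\begin{equation}\label{eq:mixed}
\|W_v^{1/2}Y_wf\|^2\le C\ip f{(\Delta_v+\eps)\Delta_wf}\le CQ_0 .
\end{equation}
Let $f_1=If-f$. By \eqref{eq:ident}, for each $v$,
\[
f_1=-2\psi(x_v)\nabla_vf+\sum_{w\ne v}\psi(x_w)N_wf+\psi(x_v)\Delta_vf-\tfrac12Sf .
\]
Since $|2\psi|\le1$, \eqref{eq:mixed} yields
\begin{equation}\label{eq:f1}
\sum_v\|W_v^{1/2}f_1\|^2\le2Q_\nabla+CQ_0 .
\end{equation}
We also note that $\sum_v\|W_vf\|^2\le2Q_4+2\tau^2Q_r$.

\medskip\noindent\emph{Step 3: the gradient term.}
By \eqref{eq:grad}, \eqref{eq:ident} and \eqref{eq:mixed}, $\|W_v^{1/2}(\nabla^+If-c(x_v)\nabla_vf)\|^2\le CQ_0$. The coefficient of $W_v$ in $\tilde U$ has average $15/d$ over $q$, and $c^2=d^{-2}$. Hence $\|\tilde U^{1/2}\nabla^+If\|^2\le30d^{-3}Q_\nabla+CQ_0$, and
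\begin{equation}\label{eq:step3}
\|\tilde U^{1/2}\nabla^+F\|^2\le60d^{-3}Q_\nabla+CQ_0+C\tau^2\cE^+(F').
\end{equation}

\medskip\noindent\emph{Step 4: the potential, evaluated at $If$.}
Write
\[
U=U_0+\sum_{v\ne w}c(x_v)c(x_w)T_vT_w+\kappa\xi^4,\qquad U_0=\sum_v\big(d^{-2}T_v^2+2d^{-3}r_v+d^{-3}T_v^4\big).
\]
We treat the three parts in turn.

The function $U_0$ does not depend on $q$, and $U_0\le2d^{-2}\sum_vW_v$. Since $\bar f_1=-\frac12Sf$, \eqref{eq:f1} gives
\begin{align}
\ip{If}{U_0If}&=\ip f{U_0f}-\ip{U_0f}{Sf}+\ip{f_1}{U_0f_1}\nonumber\\
&\le d^{-2}\big(Q_2+\tfrac2dQ_r+4Q_\nabla\big)+C(Q_4+\tau^2Q_r+Q_0).\label{eq:diag}
\end{align}

For the cross terms, recall that $b$ changes the sign of $T$. So for $\phi\in\ell^2(\Omega)$,
\[
|\ip\phi{T\phi}|=\tfrac12|\ip{\phi-b\phi}{T(\phi+b\phi)}|\le2\|\nabla\phi\|\,\|T\phi\|\le2\ip\phi{(\Delta+\eps)\phi}.
\]
Taking tensor products, $\pm T_vT_w\le4(\Delta_v+\eps)(\Delta_w+\eps)$ for $v\ne w$. Fix $q$. Each $K(x)$ is tame, so replacing $f$ by $K_{v'}(x)f$, for any $v'$, increases $\ip f{(\Delta_v+\eps)(\Delta_w+\eps)f}$ by at most a constant factor. Therefore
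\begin{equation}\label{eq:cross}
\Big|\Big\langle If,\sum_{v\ne w}c(x_v)c(x_w)T_vT_w\,If\Big\rangle\Big|\le CQ_0 .
\end{equation}

For the quartic term we average $\xi^4$ over $q$. In doing so we may replace $q$ by $q\pi(s)$ with $s\in B$ uniform. Then $d\xi=T_u+\sum\pm(T_v-T_w)$, where the sum is over the pairs of particles on odd edges, and the signs are uniform and $4$-wise independent. The fourth moment of this sum is at most $3(2\sum_vT_v^2)^2\le12d\sum_vT_v^4$. So the average of $\xi^4$ is at most $104d^{-3}\sum_vT_v^4$. We have $208/d<\frac14$ and $\xi^4\le\tau^2\sum_vW_v$, so by \eqref{eq:f1},
\begin{equation}\label{eq:quartic}
\kappa\ip{If}{\xi^4If}\le2\kappa\ip f{\xi^4f}+2\kappa\ip{f_1}{\xi^4f_1}\le\tfrac14\kappa d^{-2}Q_4+C\kappa\tau^2(Q_\nabla+Q_0).
\end{equation}

\medskip\noindent\emph{Step 5: the remainder.}
As $\kappa\tau^2\le1$, we have $U\le C\sum_vW_v\le C\tau^2$. So $\|UIf\|^2\le CQ_4+C\tau^2(Q_r+Q_\nabla+Q_0)$ by Step~2. By \eqref{eq:rest},
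\begin{align}
\ip F{UF}-\ip{If}{UIf}&\le t^2\|UIf\|^2+(t^{-2}+C\tau^2)\|F'\|^2\nonumber\\
&\le Ct^2Q_4+Ct^2\tau^2(Q_r+Q_\nabla+Q_0)+Q_0+C(t^{-2}+\tau^2)\cE^+(F').\label{eq:step5}
\end{align}

\medskip\noindent\emph{Step 6: the choice of constants.}
Combining \eqref{eq:step1} with \eqref{eq:step3}--\eqref{eq:step5}, there is an absolute constant $C_1\ge1$ such that
\begin{align*}
\cW^+(F)\le{}&d^{-2}\Big(Q_2+\tfrac2dQ_r+\tfrac\kappa4Q_4+\big(4+\tfrac{60}d\big)Q_\nabla\Big)+C_1t^2Q_4+C_1Q_0\\
&+C_1(t^2+\kappa)\tau^2(Q_r+Q_\nabla+Q_0)+C_1(t^{-2}+\tau^2)\cE^+(F').
\end{align*}
We take $C_1$ at least as large as the constant in \eqref{eq:lower}. First choose $t$ with $2d^{-2}t\ge2C_1+1$ and $C_1t^{-2}\le\frac14$. Then choose $\kappa$ with $C_1t^2\le\frac34\kappa d^{-2}$. Finally choose $\tau$ with $C_1(t^2+\kappa)\tau^2\le\frac12d^{-2}$ and $13\tau^2(C_1+1)\le\frac14$. By \eqref{eq:hyp} and \eqref{eq:lower},
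\begin{align*}
\cW^+(F)&\le d^{-2}(Q_2+Q_r+\kappa Q_4+5Q_\nabla)+(C_1+1)Q_0+\tfrac12\cE^+(F')\\
&\le\cE^+(F)+\big(\eps/d+(C_1+1)\eps^2\big)\|f\|^2\\
&\le\cE^+(F)+\tfrac12\eps\|F\|^2 .\qedhere
\end{align*}
\end{proof}

\subsection{Exponential moments}
\begin{proof}[Proof of Proposition~\ref{prop:key}]
Choose $\Theta\ge1$ with $\cosh(\Theta/2)\ge\ee^\theta$. Let $\tau$ and $m$ be as in Proposition~\ref{prop:hardy}, and let $j\ge m$. Run the walk on $\Omega_j$ from a state $\omega(0)$ in which all permutations are trivial. Below, $C_j$ denotes constants that do not depend on $n$. We estimate $\mathbb E[\ee^{\Xi/2}]$ from both sides.

\emph{Lower bound.} By Lemma~\ref{lem:gauge}(2), $\Xi$ is within $C_j$ of the sum, over $v\in X^j$, of the functionals of the induced trajectories in $\Omega_0$. Condition on everything except the lamp bits. This determines which letters are handed to each $v$. Suppose that they form $k_v$ maximal runs of letters of one type, so that $k_v\ge|(Z_n)_v|$. The values of the sign of $v$ at the ends of these runs are independent and uniform, jointly over all $v$. A run of type $B$ contributes $\Theta$ times the difference between the signs before and after it. So, up to an error of at most $2\Theta$, the functional of $v$ is $\Theta$ times a sum of $k_v$ independent uniform signs. Hence
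\[
\mathbb E\big[\ee^{\Xi/2}\big]\ge C_j^{-1}\,\mathbb E\big[\cosh(\Theta/2)^{\sum_vk_v}\big]\ge C_j^{-1}\,\mathbb E\big[\ee^{\theta L_j(Z_n)}\big].
\]

\emph{Upper bound.} We have $\mathbb E[\ee^{\Xi/2}]=(M^n1)(\omega(0))$, where $M=\frac12P_A+\frac12\ee^{D/2}P_B\ee^{-D/2}$. For $F\in\ell^2(\Omega_j)$,
\[
\ip F{\ee^{D/2}P_B\ee^{-D/2}F}=\|P_B(F\cosh\tfrac D2)\|^2-\|P_B(F\sinh\tfrac D2)\|^2 .
\]
Write $\cosh\frac D2=1+k_1+k_2$, with $0\le k_1\le T^2/7$ and $0\le k_2\le\ee^{\Theta/2}\chi$. Using $F=P_BF+\nabla F$ and Cauchy--Schwarz,
\begin{align*}
2\ip{P_BF}{k_1F}&\le\ip F{(2k_1+4k_1^2)F}+\tfrac14\|\nabla F\|^2,\\
2\ip{P_BF}{k_2F}&\le\ip F{[P_B(2k_2+4k_2^2)]F}+\tfrac14\|\nabla F\|^2,\\
\|P_B((k_1+k_2)F)\|^2&\le2\ip F{k_1^2F}+2\ip F{[P_Bk_2^2]F}.
\end{align*}
Now $2k_1+6k_1^2\le T^2/2$ and $P_B(2k_2+6k_2^2)\le8\ee^\Theta P_B\chi\le r/2$. Therefore
\[
\|P_B(F\cosh\tfrac D2)\|^2\le\|P_BF\|^2+\tfrac12\|\nabla F\|^2+\tfrac12\ip F{WF}.
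\]
By Proposition~\ref{prop:hardy},
\[
\ip F{MF}\le\|F\|^2-\tfrac12\cE(F)+\tfrac14\|\nabla F\|^2+\tfrac14\ip F{WF}\le(1+\eps_j/4)\|F\|^2 .
\]
Applying this to a Perron eigenvector shows that the finite non-negative matrix $M$ has spectral radius at most $1+\eps_j/4$. So $\mathbb E[\ee^{\Xi/2}]\le C_j\ee^{\eps_jn}$. Since $\eps_j\to0$, the proposition follows.
\end{proof}

\subsection{Prescribing the threshold}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\alpha_0\in(0,\alpha_*)$, let $\theta=(1-\alpha_0)/\alpha_0$, and take $m$ from Proposition~\ref{prop:key}. By Lemma~\ref{lem:growth}, $G$ has exponential growth. H\"older's inequality gives
\[
\sum_g\mu^{(n)}(g)^{\alpha_0}\le\Big(\mathbb E\big[\ee^{\theta L_j(Z_n)}\big]\Big)^{\alpha_0}\Big(\sum_g\ee^{-L_j(g)}\Big)^{1-\alpha_0}.
\]
The last sum is finite by Lemma~\ref{lem:growth}. Hence $h_{\alpha_0}(\mu)\le\eps/\theta$ for every $\eps>0$. That is, $h_{\alpha_0}(\mu)=0$ and $\alpha_c(\mu)\le\alpha_0$.

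It remains to raise the threshold to $\alpha_*$. Let $\mu_0$ be uniform on the four clean letters, and let $\mu_p=p\mu+(1-p)\mu_0$. For $p\in(0,1]$ these measures are symmetric and non-degenerate, and have the same support. So $p\mapsto\alpha_c(\mu_p)$ is continuous on $(0,1]$, by Theorem~\ref{thm:shape}(2).

Fix $\alpha\in(0,1)$. Under $\mu_0$ the types perform a simple random walk on $\Z_2*\Z_2$. For small $\eta>0$ and large $n$, its distance from the identity is at least $\eta n$ with probability at least $\ee^{-\eta^2n}$. Conditioned on this event, every element of $G$ has probability at most $2^{-\eta n}$, by Lemma~\ref{lem:clean}(1). Thus
\[
\sum_g\mu_0^{(n)}(g)^\alpha\ge\ee^{-\alpha\eta^2n}\,2^{(1-\alpha)\eta n},
\]
and taking $\eta$ small shows that $h_\alpha(\mu_0)>0$. Since $\mu_p\ge(1-p)\mu_0$,
\[
h_\alpha(\mu_p)\ge h_\alpha(\mu_0)+\frac\alpha{1-\alpha}\log(1-p),
\]
which is positive for small $p$. Hence $\alpha_c(\mu_p)\to1$ as $p\to0$, while $\alpha_c(\mu_1)<\alpha_*$. So $\alpha_c(\mu_p)=\alpha_*$ for some $p\in(0,1)$. Continuity of $h_\alpha$ on $[0,1]$ gives $h_{\alpha_*}(\mu_p)=0$, and monotonicity completes the proof.
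\end{proof}

\subsection{A positive harmonic function}
\begin{proof}[Proof of Theorem~\ref{thm:harmonic}]
Take $m$ from Proposition~\ref{prop:key} with $\theta=1$. We work in $\bar G$, which has subexponential growth by Lemma~\ref{lem:growth}, with the image of $\mu$. Lengths can only decrease in a quotient, so the proposition holds in $\bar G$ as well.

Given $z<1$, choose $\eps$ with $z\ee^\eps<1$, and the corresponding $j$. Then $\mu^{(n)}(g)\le C\ee^{\eps n-L_j(g)}$, and so $\cG_z(g)\le C_z\ee^{-L_j(g)}$. By Lemma~\ref{lem:clean}(2), $\cG_z((ab)^k)\le C_z\ee^{-2k}$ whenever $d^j$ divides $k$. There are therefore infinitely many $k$ with $\cG_z((ab)^{k-1})\ge\ee\,\cG_z((ab)^k)$. For such a $k$, let
\[
f_{z,k}(g)=\frac{\cG_z(g^{-1}(ab)^k)}{\cG_z((ab)^k)} .
\]
This function equals $1$ at the identity and is at least $\ee$ at $ab$. It satisfies $\sum_s\mu(s)f_{z,k}(gs)\le f_{z,k}(g)/z$, with equality unless $g=(ab)^k$. In particular, for $z\ge\frac12$ the ratio of its values at neighboring points is bounded uniformly in $z$ and $k$. Let $z\to1$ and $k\to\infty$ along a sequence for which $f_{z,k}$ converges pointwise. Since $|(ab)^k|\to\infty$, the limit is a positive $\mu$-harmonic function. It is not constant, as it equals $1$ at the identity and is at least $\ee$ at $ab$.
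\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} G.~Amir and G.~Kozma, \emph{Every exponential group supports a positive harmonic function}, arXiv:1711.00050.

\bibitem{ALSW} B.~Anderson-Sackaney, T.~de~Laat, E.~Samei and M.~Wiersma, \emph{Entropies and Poisson boundaries of random walks on groups with rapid decay}, arXiv:2410.19689.

\bibitem{BE} L.~Bartholdi and A.~Erschler, \emph{Growth of permutational extensions}, Invent. Math. \textbf{189} (2012), 431--455.

\bibitem{BNZ} L.~Bartholdi, V.~Nekrashevych and T.~Zheng, \emph{Growth of groups with linear Schreier graphs}, preprint, 2022.

\bibitem{BV} L.~Bartholdi and B.~Vir\'ag, \emph{Amenability via random walks}, Duke Math. J. \textbf{130} (2005), 39--56.

\bibitem{Dav} E.~B.~Davies, \emph{Explicit constants for Gaussian upper bounds on heat kernels}, Amer. J. Math. \textbf{109} (1987), 319--333.

\bibitem{GPT} K.~Golubeva, M.~Pan and O.~Tamuz, \emph{Asymptotic R\'enyi entropies of random walks on groups}, arXiv:2307.15827.

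\bibitem{Gournay} A.~Gournay, \emph{Entropy, isoperimetry and the total variation profile of random walks}, arXiv:2610.16834.

\bibitem{Gri} R.~I.~Grigorchuk, \emph{Degrees of growth of finitely generated groups and the theory of invariant means}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{48} (1984), 939--985.

\bibitem{HSC} W.~Hebisch and L.~Saloff-Coste, \emph{Gaussian estimates for Markov chains and random walks on groups}, Ann. Probab. \textbf{21} (1993), 673--709.

\bibitem{Kai} V.~A.~Kaimanovich, \emph{``M\"unchhausen trick'' and amenability of self-similar groups}, Internat. J. Algebra Comput. \textbf{15} (2005), 907--937.

\bibitem{Nek} V.~Nekrashevych, \emph{Palindromic subshifts and simple periodic groups of intermediate growth}, Ann. of Math. \textbf{187} (2018), 667--719.

\bibitem{Poly} P.~Polymerakis, \emph{Positive harmonic functions on groups and covering spaces}, arXiv:1906.11723.

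\end{thebibliography}
\end{document}
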